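\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{center}
{\large\bf Strict SDE Comparison and Pathwise Uniqueness Are Not\\
Determined by the Increments of the Coefficient}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
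The classical conditions for pathwise uniqueness and strict comparison for
\[
\dd X_t=\sigma(X_t)\dd B_t,\qquad \sigma>0,
\]
involve only the increments of $\sigma$. We prove that no condition of this kind can be necessary and sufficient for either property. We give a continuous, uniformly positive $\sigma$ that generates a flow of homeomorphisms, although no strong solution exists once any positive constant is added to $\sigma$, or any amount of independent additive noise is added to the equation. It belongs to a family of Riesz products for which strong existence, pathwise uniqueness and strict comparison are all equivalent to the divergence of a Brjuno-type series. We also identify the possible sets of constants $c\ge0$ for which $\sigma+c$ gives pathwise uniqueness. They are exactly the $G_\delta$ sets, and each of them occurs under every modulus of continuity that violates the Yamada--Watanabe condition.
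\end{abstract}

\section{Introduction}

Let $\sigma:\R\to(0,\infty)$ be continuous, bounded and bounded away from zero, and consider
\begin{equation}\label{sde}
\dd X^x_t=\sigma(X^x_t)\dd B_t,\qquad X_0^x=x\in\R .
\end{equation}
A weak solution exists and its law is unique. Finer properties of $\sigma$ decide whether pathwise uniqueness holds, so that the solution is strong. When it does, they also decide whether strict comparison holds, that is, whether
\[
\P\big(X^x_t<X^y_t\text{ for all }t\ge0\big)=1,\qquad x<y.
\]

Yamada and Watanabe (1971) prove pathwise uniqueness when
\begin{equation}\label{YW}
|\sigma(x)-\sigma(y)|\le\rho(|x-y|),\qquad \int_{0+}\frac{\dd u}{\rho(u)^2}=\infty ,
\end{equation}
for a nondecreasing $\rho$. Nakao (1972) and Le Gall (1983) cover coefficients of finite variation and of finite quadratic variation, and Champagnat and Jabin (2018) use $H^{1/2}$ regularity. Strict comparison holds under the condition $\int_{0+}u\,\rho(u)^{-2}\dd u=\infty$ of Yamada and Ogura (1981). It also holds for $\sigma\in W^{1,2}_{\rm loc}$, by Yamada (1986) and Ouknine and Rutkowski (1990). In the other direction, Barlow (1982) gives coefficients in $C^\alpha$, $\alpha<\frac12$, with no strong solution. Larsen (2026) proves strict comparison for square-root cusps, and shows that it can fail in $W^{1,p}_{\rm loc}$ for each $p<2$ and in $C^\alpha$ for each $\alpha<1$.

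It is natural to look for an exact criterion between these sufficient conditions and counterexamples. The classical conditions all concern the increments $\sigma(x)-\sigma(y)$. Moreover, for isotropic Brownian vector fields the distance between two solutions is itself a diffusion, and the increments of the field do decide between uniqueness, coalescence and splitting; see Le Jan and Raimond (2002). We show that \eqref{sde} has no such criterion. To do so, we let $B'$ be a Brownian motion independent of $B$ and study
\begin{equation}\label{sdew}
\dd X_t=\big(\sigma(X_t)+c\big)\dd B_t+c'\dd B'_t,\qquad c\ge0,\quad c'\in\R,\qquad w:=c+ic'.
\end{equation}
The increments of the coefficients do not depend on $w$. We say that \eqref{sdew} has \emph{no strong solution} if there is no initial point and no $T>0$ for which a solution on $[0,T]$ is adapted to the augmented filtration of $(B,B')$. Pathwise uniqueness then fails, by the Yamada--Watanabe principle. We prove the following.

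\begin{enumerate}
\item Sections \ref{sec2} and \ref{sec3} treat a family of lacunary Riesz products with amplitudes $a_n$. If
\[
\sum_n2^{-n}\log(1/a_n)=\infty,
\]
then \eqref{sde} satisfies pathwise uniqueness and strict comparison, and generates a flow of homeomorphisms. Otherwise it has no strong solution. The first case includes coefficients that are rougher, on every short interval, than any prescribed modulus of continuity.

\item One of these coefficients generates a flow of homeomorphisms for $w=0$, while \eqref{sdew} has no strong solution for any $w\neq0$ (Corollary \ref{cor:flow}).

\item In Section \ref{sec4}, we take any $\rho$ for which the integral in \eqref{YW} is finite and any $G_\delta$ set $\mathcal S\subset[0,\infty)$. We construct $\sigma$ with modulus $\rho$ such that \eqref{sdew} is pathwise unique for $w\in\mathcal S$ and has no strong solution for all other $w$ (Corollary \ref{cor:Gdelta}). Neither the condition on $\rho$ nor the condition on $\mathcal S$ can be weakened. For example, there is a coefficient in $\bigcap_{\alpha<1/2}C^\alpha$ for which $\dd X=(\sigma(X)+c)\dd B$ has a strong solution if and only if $c$ is irrational.
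\end{enumerate}

The mechanism is a resonance. Suppose that the fine oscillations of $\sigma$ are periodic in the Lamperti coordinate of its coarse part. Two solutions then lock at a distance of a whole number of periods, where they no longer feel those oscillations. Adding a constant changes the Lamperti coordinate and breaks the lock.

Some related work should be mentioned. Prokaj (2013) and Fernholz, Ichiba, Karatzas and Prokaj (2013) show that independent additive noise restores pathwise uniqueness in equations of Tanaka type. Here the same perturbation destroys it. Hess-Childs and Rowan (2026) and Luo and Zhao (2026) construct equations without strong solutions in dimension at least two, using singular time-dependent drifts. Pathwise uniqueness is generic in the sense of Baire (Heunis, 1986; Alibert and Bahlali, 2001), which already gives irregular coefficients with strong solutions, but does not compare coefficients with equal increments. Among our tools, the comparison of solutions driven by nearly equal noises is due to Tsirelson (1997). Periodic correctors are standard in homogenization, and Larsen (2026) applies them to pairs of solutions of \eqref{sde}. The constructions are in the spirit of Anosov and Katok (1970), and the series in item 1 has the form of the one in Brjuno (1971).

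\section{Main positive result}\label{sec2}

\subsection{Setup and examples}

All coefficients that we construct are continuous with values in $[\frac34,\frac43]$. Fix $T>0$. For two processes $X,Y$, a function $f$ and a process $F$, we write
\[
D:=Y-X,\qquad \Delta f:=f(Y)-f(X),\qquad \mu(F):=\E\int_0^TF_t\dd t .
\]
We also write $\mu(F;\mathcal A):=\mu(F\one_{\mathcal A})$ and $\mu(\mathcal A):=\mu(\one_{\mathcal A})$. Functions on $\R^2$ are evaluated at $(X,Y)$. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $T$ and $w$. They never depend on $n$ or on the pair of solutions considered.

\begin{assumption}\label{ass}
The amplitudes satisfy $a_1\le\frac18$ and $0<a_{n+1}\le a_n/2$. The integers $m_n$ satisfy $m_1\ge2$ and $m_{n+1}\ge\exp(\lambda_n^3)$, where $\lambda_n:=m_1\cdots m_n$ and $\lambda_0:=1$.\hfill$\diamondsuit$
\end{assumption}

Put $u_1(x):=m_1x$, $\sigma_0:=1$, and
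\begin{equation}\label{riesz}
u_{n+1}:=m_{n+1}\Big(u_n+\frac{a_n}{2\pi}\sin2\pi u_n\Big),\quad
\sigma_n:=\prod_{k=1}^n\frac1{1+a_k\cos2\pi u_k},\quad \sigma:=\lim_n\sigma_n .
\end{equation}
The convergence is uniform, and $\sigma_n$ and $\sigma$ are $1$-periodic with values in $[\frac34,\frac43]$. Differentiation gives
\begin{equation}\label{derivs}
u_n'=\frac{\lambda_n}{\sigma_{n-1}},\qquad|\sigma_n'|\le C\lambda_n,\qquad |u_n''|\le C\lambda_n\lambda_{n-1},\qquad|\sigma_n''|\le C\lambda_n^2 .
\end{equation}
Increasing $u_n$ by one increases every later $u_k$ by an integer. Hence
\begin{equation}\label{tau}
\sigma=\sigma_{n-1}\,\tau_n(u_n),\qquad \tau_n\text{ continuous and $1$-periodic},\qquad|\tau_n-1|\le Ca_n .
\end{equation}
The relevant numbers are
\[
\beta_n:=2^{-n}\log(1/a_n).
\]

\begin{example}
For $a_n:=2^{-n-2}\exp(-s^n)$ with $s>1$, the series $\sum\beta_n$ diverges if and only if $s\ge2$.\hfill$\diamondsuit$
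\end{example}

\begin{example}\label{ex:rough}
Let $a_n:=2^{-2^{n+1}}$, so that $\beta_n=\log4$. Then $\tau_n(\frac12)-\tau_n(0)\ge2a_n-Ca_n^2$. On an interval of length $2/\lambda_n$, the function $u_n$ increases by more than one, while $\sigma_{n-1}$ varies by at most $C/m_n$. Thus, for large $n$, $\sigma$ oscillates by at least $a_n$ on every such interval. Given a nondecreasing $\omega$ with $\omega(0+)=0$, we can choose the $m_n$ so that $\omega(2/\lambda_n)\le a_{n+1}$. The oscillation of $\sigma$ on every sufficiently short interval $J$ is then at least $\omega(|J|)$.\hfill$\diamondsuit$
\end{example}

\subsection{Main result}

\begin{theorem}\label{thm:flow}
Let Assumption \ref{ass} hold, let $\sigma$ be given by \eqref{riesz}, and suppose that $\sum\beta_n=\infty$. Then \eqref{sde} satisfies pathwise uniqueness and strict comparison. Moreover, $(t,x)\mapsto X^x_t$ has a continuous version for which, almost surely, $x\mapsto X_t^x$ is an increasing homeomorphism of $\R$ for all $t\ge0$.
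\end{theorem}

\begin{proof}
Let $X,Y$ solve \eqref{sde} with the same $B$, from arbitrary initial points.

\step{1/4} We show that the fine factors of $\sigma$ contribute almost nothing to $\langle D\rangle$. Set
\[
\theta_n:=\Delta u_n,\qquad q_n:=\Delta(\sigma/\sigma_{n-1}),\qquad Q_n:=\mu(q_n^2).
\]
By \eqref{derivs}, $\dd\theta_n=\lambda_nq_n\dd B+O(\lambda_n\lambda_{n-1})\dd t$. By \eqref{riesz} and \eqref{tau},
\[
|q_n|\le Ca_n,\qquad q_n^2\le C\big(a_n^2\sin^2\pi\theta_n+q_{n+1}^2\big).
\]
For $\kappa>0$, the function
\[
g(\theta):=\frac{\sqrt{\kappa(\kappa+a_n^2)}}{\kappa+a_n^2\sin^2\pi\theta}
\]
has mean one. So there is a $1$-periodic $F$ with $F''=g-1$ and $|F|,|F'|\le1$. It\^o's formula for $\lambda_n^{-2}F(\theta_n)$ gives
\[
Q_n\le\mu\big(g(\theta_n)q_n^2\big)+\frac C{m_n}
\le C\sqrt{\kappa(\kappa+a_n^2)}\Big(1+\frac{Q_{n+1}}\kappa\Big)+\frac C{m_n}.
\]
Let $\kappa\downarrow Q_{n+1}$ and use $Q_{n+1}\le Ca_n^2$. We obtain a constant $C_1\ge1$ such that, for all $n$,
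\[
Q_n\le C_1^2,\qquad Q_n\le C_1\max\big\{a_n\sqrt{Q_{n+1}},\,1/m_n\big\}.
\]
The numbers $y_n:=2^{-n}\log(C_1^2/Q_n)\in[0,\infty]$ therefore satisfy
\[
y_n\ge\min\{\beta_n+y_{n+1},\,2^{-n}\log m_n\}.
\]
The sequence $2^{-n}\log m_n$ increases and $\sum\beta_n=\infty$. Iteration yields $y_n\ge2^{-n}\log m_n$, that is, $Q_n\le C/m_n$. With $h_n:=2^{-\lfloor\lambda_n^3/2\rfloor}$, we have shown
\begin{equation}\label{key}
(\Delta\sigma)^2\le C\big(\lambda_n^2D^2+q_{n+1}^2\big),\qquad\mu(q_{n+1}^2)\le Ch_n^2 .
\end{equation}

\step{2/4} Suppose $D_0=0$. The function $f(z):=(z^2+h_n^2)^{1/2}$ satisfies $z^2f''\le h_n$ and $f''\le1/h_n$. It\^o's formula and \eqref{key} give $\E|D_T|\le C\lambda_n^2h_n\to0$. This proves pathwise uniqueness, and hence strong existence.

\step{3/4} Suppose $D_0>0$. By pathwise uniqueness, $D$ is a nonnegative martingale absorbed at zero. It\^o's formula and \eqref{key} give
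\[
\E[-\log(D_T+h_n)]\le-\log D_0+C\lambda_n^2 .
\]
The left-hand side is at least $\P(D_T=0)\log(1/h_n)-D_0-1$. Since $\lambda_n^2/\log(1/h_n)\to0$, we get $\P(D_T=0)=0$. This is strict comparison.

\step{4/4} By \eqref{key} and the inequalities of Gronwall and Doob,
\[
\E\sum_{0\le j<1/h_n}\ \sup_{t\le T}\big(X_t^{(j+1)h_n}-X_t^{jh_n}\big)^2\le Ch_n\exp(C\lambda_n^2)\longrightarrow0 .
\]
Almost surely, $x\mapsto X^x_t$ is strictly increasing on the dyadic rationals for all $t$, and $X^{x+1}=X^x+1$ for dyadic $x$. The display therefore shows that $x\mapsto X^x\in C[0,T]$ is almost surely uniformly continuous on the dyadic rationals. Its continuous extension is a version of the solution, by comparison. At every time the extension is strictly increasing and commutes with integer translations, so it is a homeomorphism.
\end{proof}

\section{Insufficiency of the increments for strict comparison}\label{sec3}

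\subsection{Perturbed pairs}

Suppose that \eqref{sdew} has a strong solution $X=\Phi(Z)$ on $[0,T]$, where $Z:=(B,B')$. Let $\widetilde Z$ be an independent copy of $Z$, and put
\[
Y:=\Phi\big(\sqrt{1-\varepsilon^2}\,Z+\varepsilon\widetilde Z\big),\qquad0<\varepsilon\le\tfrac12 .
\]
We call $(X,Y)$ a \emph{perturbed pair}. With $\mathbf Z:=(Z,\widetilde Z)$ and $\R^4$ identified with $\mathbb C^2$, we have $\dd X=\xi\cdot\dd\mathbf Z$ and $\dd Y=\zeta\cdot\dd\mathbf Z$, where
\[
\xi=(\sigma(X)+w)\,(1,0),\qquad\zeta=(\sigma(Y)+w)\,\big(\sqrt{1-\varepsilon^2},\varepsilon\big).
\]
For every function $f$ with values in $[\frac12,2]$, expanding the square gives
\begin{equation}\label{lower}
|f(Y)\zeta-f(X)\xi|\ge\max\Big\{\tfrac12\big|\Delta\big((\sigma+w)f\big)\big|,\ \tfrac\varepsilon4\Big\}.
\end{equation}
Because the Ornstein--Uhlenbeck semigroup is strongly continuous on $L^2$, we have $\E D_T^2\to0$ as $\varepsilon\to0$. Consequently,
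\begin{equation}\label{stable}
\mu\big(|\zeta-\xi|^2+D^2\big)\longrightarrow0\quad\text{as }\varepsilon\to0 .
\end{equation}
We disprove strong existence by contradicting \eqref{lower} or \eqref{stable}. All constants and all thresholds for ``large $n$'' below are independent of $\varepsilon$.

\subsection{Nonexistence of strong solutions}

\begin{theorem}\label{thm:non}
Let Assumption \ref{ass} hold and let $\sigma$ be given by \eqref{riesz}. Then \eqref{sdew} has no strong solution in either of the following cases:
\[
\text{\rm(a)}\quad w=0\ \text{ and }\ \sum_n\beta_n<\infty;\qquad\qquad
\text{\rm(b)}\quad w\ne0\ \text{ and }\ \sup_n\beta_n<\infty .
\]
\end{theorem}

\begin{proof}
Assume that a strong solution from $x_0$ exists, and let $(X,Y)$ be a perturbed pair. We construct successive weights under which the mean quadratic variation of the rescaled phase differences tends to zero. This will contradict \eqref{lower}.

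\step{1/5} We first set up the weights. Let $\gamma_n:=0$ in case (a) and $\gamma_n:=\Delta\sigma_{n-1}$ in case (b), and define
\begin{gather*}
\theta_n:=\Delta u_n,\quad v_n:=\pi\big(u_n(X)+u_n(Y)\big),\quad s_n:=a_n\sin\pi\theta_n,\quad\Gamma_n:=\gamma_n^2+s_n^2,\\
q_n:=\frac\zeta{\sigma_{n-1}(Y)}-\frac\xi{\sigma_{n-1}(X)},\quad
\widehat q_n:=\frac{\pi\zeta}{\sigma_{n-1}(Y)}+\frac{\pi\xi}{\sigma_{n-1}(X)},\quad
G_{n,r}:=\frac{r^2}{r^2+\Gamma_n}.
\end{gather*}
Since $\Delta(a_n\cos2\pi u_n)=-2s_n\sin v_n$, formula \eqref{riesz} gives
\begin{equation}\label{next}
|q_{n+1}|^2\le C\big(|q_n|^2+\Gamma_n\big),\qquad\gamma_{n+1}^2\le C\Gamma_n .
\end{equation}

Let $U$ be an open interval around $x_0$. We write $o(1)$ for quantities that are uniformly small on $\{X,Y\in U\}$ when $U$ is short and $n$ is large. Put $\delta_n:=\exp(-3^n)$, and note that $m_n\ge\delta_n^{-20}$ for large $n$. We call $V\in C^2(\R^2)$ \emph{$n$-slow} if it is supported in $U^2$ and
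\[
0\le V\le1,\qquad|\nabla^jV|\le(\lambda_{n-1}/\delta_n)^j,\quad j=1,2.
\]
In Steps 1--4, $n$ is large, $V$ is $n$-slow and $r\in[\delta_n,1]$. The $j$th derivatives of $VG_{n,r}$ are bounded by $C(\lambda_n/\delta_n)^j$, so $VG_{n,r}$ is $(n+1)$-slow.

For $F\in C_b^2(\R^2\times[-1,1])$, apply It\^o's formula to $\lambda_n^{-2}VF(\theta_n,v_n,\gamma_n)$. By \eqref{derivs}, the boundary terms and all terms containing $u_n''$ or a derivative of $V$ or $\gamma_n$ are $O(\|F\|_{C^2}/(\delta_nm_n))$. Hence
\begin{equation}\label{ito}
\Big|\mu\Big(V\big[F_{\theta\theta}|q_n|^2+2F_{\theta v}\,q_n\cdot\widehat q_n+F_{vv}|\widehat q_n|^2\big]\Big)\Big|\le C\delta_n^{19}\|F\|_{C^2}.
\end{equation}

\step{2/5} We average over $\theta_n$. The function $g(\theta):=r^2/(r^2+a_n^2\sin^2\pi\theta)$ has mean $\bar g\le r/a_n$, and $G_{n,r}\le g(\theta_n)$. Taking in \eqref{ito} a periodic $F(\theta)$ with $F''=g-\bar g$, we get
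\begin{equation}\label{phase}
\mu\big(VG_{n,r}|q_n|^2\big)\le\frac r{a_n}\,\mu\big(V|q_n|^2\big)+O(\delta_n^{10}).
\end{equation}

\step{3/5} We average over $v_n$. Let $G$ be $G_{n,r}$ or a product of two such functions. Suppose that a process $P$ satisfies
\begin{equation}\label{form}
P=\alpha_1\gamma_n+\alpha_2s_n\sin v_n+o(1)\sqrt{\Gamma_n}
\end{equation}
with fixed nonzero constants $\alpha_1,\alpha_2$. We claim that, for short $U$,
\begin{equation}\label{vavg}
\mu(VG\Gamma_n)\le C\mu(VGP^2)+Ca_n^2\,\mu\big(VG|q_n|^2\big)+O(\delta_n^{10}).
\end{equation}
Dropping the index $n$, we have
\[
P^2=\alpha_1^2\gamma^2+\tfrac12\alpha_2^2s^2+\Xi+o(1)\Gamma,\qquad
\Xi:=2\alpha_1\alpha_2\gamma s\sin v-\tfrac12\alpha_2^2s^2\cos2v .
\]
The function $F:=G\,(-2\alpha_1\alpha_2\gamma s\sin v+\frac18\alpha_2^2s^2\cos2v)$ satisfies $F_{vv}=G\Xi$ and $\|F\|_{C^2}\le C\delta^{-2}$. From $\sqrt\Gamma|G_\theta|\le CaG$ and $\Gamma|G_{\theta\theta}|\le Ca^2G$ we obtain
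\[
|F_{\theta v}|\le CGa\sqrt\Gamma,\qquad|F_{\theta\theta}|\le CG\big(a^2+a\sqrt\Gamma\big).
\]
Also $|\Xi|\le C\min\{\Gamma,a\sqrt\Gamma\}$. The parallelogram law gives
\[
|\widehat q|^2=4\pi^2|1+w/\sigma(x_0)|^2+o(1)-\pi^2|q|^2 .
\]
Since $q$ is bounded, \eqref{ito} yields
\[
|\mu(VG\Xi)|\le o(1)\mu(VG\Gamma)+C\mu\Big(VG\big(a|q|\sqrt\Gamma+a^2|q|^2\big)\Big)+O(\delta^{10}).
\]
Young's inequality now proves \eqref{vavg}.

\step{4/5} We average over all the finer factors of $\sigma$. For $A\in[\frac12,2]$, let
\[
H_n(A):=\Big(\int_0^1\frac{\dd u}{|A\tau_{n+1}(u)+w|^2}\Big)^{-1},\qquad
\Lambda_n:=\frac{|\sigma+w|^2}{\sigma_{n-1}^2},\qquad\bar\Lambda_n:=\frac{H_n(\sigma_n)}{\sigma_{n-1}^2}.
\]
Let $\chi(A,\cdot)$ be the $1$-periodic solution with mean zero of
\[
\chi_{uu}=1-H_n(A)\,|A\tau_{n+1}(u)+w|^{-2}.
\]
It is bounded in $C^2$, jointly in $(A,u)$ and uniformly in $n$. By \eqref{derivs} and \eqref{tau}, the function $f:=\lambda_{n+1}^{-2}(\sigma_n/\sigma_{n-1})^2\chi(\sigma_n,u_{n+1})$ satisfies
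\[
|f|\le C\lambda_{n+1}^{-2},\qquad|f'|\le C\lambda_{n+1}^{-1},\qquad|\sigma+w|^2f''=\Lambda_n-\bar\Lambda_n+O(1/m_{n+1}).
\]
It\^o's formula for $VG_{n,r}\,\Delta\bar\Lambda_n\,\Delta f$ therefore gives
\[
\mu\big(VG_{n,r}\,\Delta\bar\Lambda_n\,(\Delta\Lambda_n-\Delta\bar\Lambda_n)\big)=O(\delta_n^{10}).
\]
The values $\Lambda_n(X)$ and $\Lambda_n(Y)$ are the squared lengths of the two vectors whose difference is $q_n$. Thus $|\Delta\Lambda_n|\le C|q_n|$, and
\begin{equation}\label{fine}
\mu\big(VG_{n,r}(\Delta\bar\Lambda_n)^2\big)\le C\mu\big(VG_{n,r}|q_n|^2\big)+O(\delta_n^{10}).
\end{equation}

Next, $\bar\Lambda_n=\psi_n(\sigma_{n-1},a_n\cos2\pi u_n)$, where $\psi_n(A,t):=A^{-2}H_n(A/(1+t))$. Near $(\sigma(x_0),0)$, the functions $\psi_n$ converge in $C^1$ to $|(1+t)^{-1}+w/A|^2$. The $t$-derivative of this limit is negative. In case (b), so is its $A$-derivative. In case (a), $\psi_n$ does not depend on $A$ and $\gamma_n=0$. So in both cases $P=\Delta\bar\Lambda_n$ has the form \eqref{form}. In case (b), the same reasoning applied to $A/(1+t)$ shows that $P=\gamma_{n+1}$ has this form. We now fix $U$ short enough for these choices of $P$.

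Combining \eqref{next}, \eqref{phase}, \eqref{vavg} and \eqref{fine}, we get
\begin{equation}\label{A}
\mu\Big(VG_{n,r}\big(|q_n|^2+|q_{n+1}|^2+\Gamma_n\big)\Big)\le\frac{Cr}{a_n}\,\mu\big(V|q_n|^2\big)+O(\delta_n^{10}).
\end{equation}
Because $G_{n,r}\Gamma_n=r^2(1-G_{n,r})$, it follows that
\begin{equation}\label{B}
\mu\big(V(1-G_{n,r})\big)\le\frac C{a_nr}\,\mu\big(V|q_n|^2\big)+O(\delta_n^{8}).
\end{equation}

\step{5/5} Let $L\ge1$ be a large constant, let $\beta:=\sup_n\beta_n$, and define
\begin{align*}
\text{(a)}\quad\kappa_n&:=L^{-2}\exp\Big(-2^n\Big(1+\sum_{j\ge n}\beta_j\Big)\Big),& r_n&:=L\kappa_n/a_n,\\
\text{(b)}\quad\kappa_n&:=L^{-2}\exp(-6\beta\,2^n),& r_n&:=La_n\kappa_n .
\end{align*}
In both cases $\kappa_{n+1}=L\kappa_nr_n/a_n$ and $r_n\le1$. The logarithms of $a_n,\kappa_n,r_n$ are of size at most a multiple of $2^n$, so the errors in \eqref{A} and \eqref{B} are negligible below.

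Call an $n$-slow function $V$ \emph{$n$-good} if
\[
\mu(V)\ge3^{-n}\qquad\text{and}\qquad\mu\big(V|q_n|^2\big)\le\kappa_n\,\mu(V).
\]
We claim that, for large $L$ and then for all large $n$, $VG_{n,r_n}$ is $(n+1)$-good whenever $V$ is $n$-good. Write $G:=G_{n,r_n}$. By \eqref{A},
\[
\mu\big(VG|q_{n+1}|^2\big)\le(C/L)\,\kappa_{n+1}\,\mu(V)+O(\delta_n^{10}),
\]
so it suffices to prove
\begin{equation}\label{half}
\mu\big(V(1-G)\big)\le\tfrac12\mu(V).
\end{equation}
In case (a), this follows at once from \eqref{B}.

In case (b), we look one level further. Let $\bar r:=L\kappa_n/a_n\le1$ and $\bar G:=G_{n,\bar r}$. By \eqref{B},
\[
\mu\big(V(1-\bar G)\big)\le(C/L)\,\mu(V)+O(\delta_n^8).
\]
Apply \eqref{vavg} to $G\bar G$ with $P=\gamma_{n+1}$, divide by $r_n^2$, and use \eqref{phase}. This gives
\[
\mu\big(V\bar G(1-G)\big)\le C\mu\Big(V\bar G\,\frac{\gamma_{n+1}^2}{r_n^2+\Gamma_n}\Big)+\frac CL\,\mu(V)+O(\delta_n^8).
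\]
By \eqref{next} and $\gamma_{n+1}^2\le\Gamma_{n+1}$, the quotient inside $\mu$ is at most $C(1-G_{n+1,r_n})$. Using \eqref{B} for the $(n+1)$-slow function $V\bar G$, and then \eqref{A}, we obtain
\[
\mu\big(V\bar G(1-G_{n+1,r_n})\big)\le\frac{C\bar r\kappa_n}{a_na_{n+1}r_n}\,\mu(V)+O(\delta_n^8).
\]
The coefficient of $\mu(V)$ equals $C\kappa_n/(a_n^3a_{n+1})\le C\exp(-\beta2^n)$. Since $1-G\le(1-\bar G)+\bar G(1-G)$, we get \eqref{half}, and the claim is proved.

Finally, take a smooth $\phi:\R\to[0,1]$ supported in $U$ with $\phi(x_0)=1$, and let $V(x,y):=\phi(x)\phi(y)$. Choose $n_0$ so large that the claim holds for $n\ge n_0$, that $V$ is $n_0$-slow, and that $\mu(\phi(X)^2)>3^{-n_0}$. We have $|q_{n_0}|\le C(|\zeta-\xi|+\lambda_{n_0}|D|)$. So by \eqref{stable}, $V$ is $n_0$-good for some $\varepsilon>0$. For this $\varepsilon$, an $n$-good function exists for every $n\ge n_0$. But $|q_n|\ge\varepsilon/4$ by \eqref{lower}, while $\kappa_n\to0$. This is a contradiction.
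\end{proof}

\subsection{Consequences for criteria based on increments}

Theorems \ref{thm:flow} and \ref{thm:non}(a) give the dichotomy in item 1 of the introduction. In Example \ref{ex:rough} the sequence $\beta_n$ is constant, so Theorems \ref{thm:flow} and \ref{thm:non}(b) both apply.

\begin{corollary}\label{cor:flow}
There is a continuous periodic $\sigma:\R\to[\frac34,\frac43]$ for which \eqref{sde} satisfies pathwise uniqueness and strict comparison and generates a flow of homeomorphisms, while \eqref{sdew} has no strong solution for any $(c,c')\neq(0,0)$.
\end{corollary}

Since $\sigma$ and $\sigma+c$ have the same increments, no condition on increments characterizes strong existence, pathwise uniqueness, strict comparison or the flow property. The same holds for membership in any linear function space containing the constants.

\section{Insufficiency of the increments below the Yamada--Watanabe condition}\label{sec4}

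The coefficient in Corollary \ref{cor:flow} is not H\"older continuous. For pathwise uniqueness, we now show that the dependence on $c$ appears as soon as \eqref{YW} fails, and we describe it completely. Throughout this section, $\rho:(0,\infty)\to(0,\infty)$ is nondecreasing and
\begin{equation}\label{noYW}
\int_{0+}\frac{\dd u}{\rho(u)^2}<\infty .
\end{equation}
We say that $\sigma$ has modulus $\rho$ if $|\sigma(x)-\sigma(y)|\le\rho(|x-y|)$ for $x\ne y$.

\begin{theorem}\label{thm:series}
Let $c_n\ge0$ and $0<e_n\le\frac13$ with $\sum e_n<\infty$. There is a continuous $\sigma:\R\to[\frac34,\frac43]$ with modulus $\rho$ such that \eqref{sdew} is pathwise unique if
\begin{equation}\label{series}
\sum_{n\ge1}\frac{e_n}{e_n+|w-c_n|}=\infty,
\end{equation}
and has no strong solution otherwise.
\end{theorem}

\begin{corollary}\label{cor:Gdelta}
For every $G_\delta$ set $\mathcal S\subset[0,\infty)$, there is a continuous $\sigma:\R\to[\frac34,\frac43]$ with modulus $\rho$ such that \eqref{sdew} is pathwise unique if $c\in\mathcal S$ and $c'=0$, and has no strong solution otherwise. Conversely, for every bounded continuous $\sigma$, the set of $c\ge0$ for which $\dd X=(\sigma(X)+c)\dd B$ is pathwise unique is a $G_\delta$ set.
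\end{corollary}

Appendix \ref{app} derives the corollary from the theorem. The proof of the theorem uses the following lemma, which transfers occupation bounds from one set of positions to another. We write $2I$ for the interval concentric with $I$ and twice as long.

\begin{lemma}\label{lem:transfer}
Let $(X,Y)$ be a perturbed pair, and let $\dd\Theta=q\cdot\dd\mathbf Z+\mathfrak b\dd t$ with $q$ and $\mathfrak b$ bounded. Let $I$ be an interval of length $h\le1$ such that $\mu(|q|^2;\Theta\in2I)\le Ch$, and $|\mathfrak b|\le C$ on $\{\Theta\in2I\}$. Let $E,E_0$ be Borel sets such that $|E\cap J|\ge\nu\ell$ for every interval $J$ of length $\ell$ in the closed $3\ell$-neighborhood of $E_0$. Then
\[
\mu(\Theta\in I,\,X\in E_0)\le\frac C\nu\,\mu(\Theta\in2I,\,X\in E)+\frac{C\ell^2}h .
\]
If $|q|\ge v$ on $\{\Theta\in2I,\,X\in E\}$, the right-hand side is at most $Ch/(\nu v^2)+C\ell^2/h$.
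\end{lemma}

\begin{proof}
Partition $\R$ into intervals of length $3\ell$, and let $\widehat E$ be the union of those that meet $E_0$. For such an interval $J$, let $E_1,E_2$ be the parts of $E$ in its outer thirds. The midpoint of $J$ lies between their barycenters. Hence there are $\alpha_1,\alpha_2\in[0,3/\nu]$ such that $\one_J-\alpha_1\one_{E_1}-\alpha_2\one_{E_2}$ is orthogonal to affine functions. Integrating twice gives $f\in C^{1,1}(\R)$, vanishing off $\widehat E$, with
\[
f''\ge\one_{\widehat E}-3\nu^{-1}\one_E,\qquad|f'|\le C\ell,\qquad|f|\le C\ell^2 .
\]
Take a smooth $\phi$ with $\one_I\le\phi\le\one_{2I}$ and $|\phi^{(j)}|\le Ch^{-j}$ for $j=1,2$. Since $|\xi|\asymp1$, It\^o's formula for $\phi(\Theta)^2f(X)$ gives
\[
\mu(\phi^2;X\in\widehat E)\le\frac C\nu\,\mu(\phi^2;X\in E)+\frac{C\ell}h\,\mu(\phi|q|;X\in\widehat E)+\frac{C\ell^2}h .
\]
By Young's inequality, the middle term is at most half the left-hand side plus $C\ell^2/h$.
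\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
The notation is independent of \eqref{riesz}. The coefficient is a series whose $k$th term has wavelength about $b^{-k}$, amplitude $a_k$ and slope $S_k$, where $b:=2^{30}$ and
\[
a_k:=S_kb^{-k},\qquad R_k:=\frac1{S_ka_k}=\frac{b^k}{S_k^2}.
\]
Informally, $R_k$ is the time that $|D|$ spends at scale $b^{-k}$. Stage $n$ of the construction contains one scale at which $R_k$ is comparatively large. In the Lamperti coordinate for the constant $c_n$, this obstacle is repeated at every multiple of a period $p$. The copies are weakened in proportion to
\[
\vartheta_n:=e_n+\frac{|w-c_n|}{1+c_n}\le C .
\]
Condition \eqref{series} is equivalent to $\sum e_n/\vartheta_n=\infty$. Indeed, the terms of the two series are comparable when $c_n\le2|w|+1$, and both are at most $2e_n$ otherwise.

\step{1/7} We choose the slopes. For $k\ge0$, put
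\[
\bar R_k:=b^{-k/100}+81\sum_{j\ge0}\frac{b^{-|k-j|/100}\,b^{-j}}{\rho(b^{-j-1})^2},\qquad\bar S_k:=(b^k/\bar R_k)^{1/2}.
\]
Then $\sum\bar R_k<\infty$ by \eqref{noYW}, and
\begin{equation}\label{base}
b^{0.495}\le\bar S_{k+1}/\bar S_k\le b^{0.505},\qquad\bar S_k\le b^{0.505k},\qquad9\bar S_kb^{-k}\le\rho(b^{-k-1}).
\end{equation}
Let $K_0:=0$ and $S_0:=\bar S_0$. Stage $n$ defines $S_k\le\bar S_k$ for $K_{n-1}<k\le K_n$. We usually omit the index $n$, writing $e:=e_n$, $\vartheta:=\vartheta_n$ and $N:=N_n:=2^{\lceil e^{-2}\rceil}$. Note that $N\ge\max\{512,e^{-3}\}$.

Provisionally set $S_k:=\min\{\bar S_k,b^{2/3}S_{k-1}\}$ for all $k>K_{n-1}$. Choose an integer $\kappa>K_{n-1}$ so large that
\[
S_k=\bar S_k\ \text{ for }k\ge\kappa,\qquad\sum_{k\ge\kappa}\bar R_k\le N^{-20},\qquad\eta:=b^{-\kappa}\le N^{-100}.
\]
Thus $b^{k/2}\le S_k\le b^{0.505k}$ for $k\ge\kappa$. Put
\[
p:=\eta^8,\qquad r:=\sqrt{p/N},\qquad H:=N^9p\le\eta^{7.9},\qquad S:=S_{5\kappa}\in[\eta^{-2.5},\eta^{-2.6}].
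\]
Let $k_1$ and $k_2$ be the largest indices with $S_{k_1}^2\le1/(N^7p)$ and $S_{k_2}\le1/(e^3Sp)$. Let $K_n$ be the least index with $S_{k_2}b^{-K_n}\le e^2Sp$. Since $a_{k_2}=1/(S_{k_2}\bar R_{k_2})\ge N^{19}Sp$, we have $5\kappa\le k_1<8\kappa\le k_2<K_n$. Keep the values $S_k$ for $k\le k_2$, and reset $S_k:=S_{k_2}$ for $k_2<k\le K_n$. This completes stage $n$, and
\begin{equation}\label{sizes}
S_{k_1}^2\asymp\frac1{N^7p},\qquad S_{k_2}\asymp\frac1{e^3Sp},\qquad S_{k_2}\le\frac1p,\qquad a_{K_n}\le e^2Sp,\qquad R_{K_n}\asymp e .
\end{equation}

For all $k$ we have $a_k\le1$ and $b^{-1}\le a_{k+1}/a_k\le b^{-1/3}$. Outside the ranges $k_2<k\le K_n$, we have $S_k\ge b^{1/3}S_{k-1}$. Within stage $n$,
\[
R_k\le\bar R_k+b^{-(k-K_{n-1})/3}R_{K_{n-1}}+b^{k-K_n}R_{K_n}.
\]
Therefore $\sum_kR_k<\infty$.

\step{2/7} We define $\sigma$. In stage $n$, let $d(x):=N\dist(x/r,\Z)$. Choose smooth cutoffs with values in $[0,1]$ such that
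\[
\chi_1=\begin{cases}1,&d\le1,\\0,&d\ge2,\end{cases}\qquad
\chi=\begin{cases}0,&d\le3,\\1,&d\ge4,\end{cases}\qquad
\chi_2=\begin{cases}0,&d\le5,\\1,&d\ge6,\end{cases}
\]
with $j$th derivatives bounded by $(10N/r)^j\le\eta^{-4.1j}$ for $j=1,2$. For $K_{n-1}<k\le K_n$, set
\[
t_k(x):=\begin{cases}
a_k\cos(2\pi b^kx),&k\le5\kappa,\\
a_k\,\chi_1(x)\cos(2\pi b^kx),&5\kappa<k\le k_1,\\
a_k\,\chi_2(x)\,s(x)\cos\big(2\pi b^k\Psi(x)\big),&8\kappa\le k\le k_2,\\
0,&\text{otherwise},
\end{cases}
\]
where
\[
\bar\sigma:=1+\sum_{k=1}^{5\kappa}t_k,\qquad s:=\frac{\bar\sigma+c_n}{1+c_n},\qquad\Psi(x):=\int_0^x\frac{\dd y}{s(y)} .
\]
Let $\sigma:=1+\sum_{k\ge1}t_k$. By induction on $k$,
\[
|t_k|\le1.01a_k,\qquad|t_k'|\le7S_k,\qquad|t_k''|\le50S_kb^k .
\]
Indeed, these bounds for $k\le5\kappa$ give $|s-1|\le0.01$, $|s'|\le8S/(1+c_n)$ and $|s''|\le51S\eta^{-5}$. So the $j$th derivatives of the factors $\chi_1$ and $\chi_2s$ in $t_k$ are at most $(b^k/100)^j$. Since $b^{1/3}=1024$,
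\begin{equation}\label{dom}
\sum_{j>k}|t_j|\le0.001a_k\ \text{ for all }k,\qquad\sum_{j<k}|t_j'|\le0.007S_k\ \text{ if }t_k\not\equiv0 .
\end{equation}
Thus $\sigma$ is continuous, $|\sigma-1|\le0.001$, and
\begin{equation}\label{mod}
|\sigma(x+z)-\sigma(x)|\le8S_k|z|+a_k/100,\qquad k\ge0 .
\end{equation}
If $b^{-k-1}<|z|\le b^{-k}$, this is at most $9a_k\le\rho(|z|)$ by \eqref{base}. If $|z|>1$, the increment is at most $a_0\le\rho(|z|)$. Hence $\sigma$ has modulus $\rho$.

We record two local descriptions of $\sigma$. On an interval where $\chi_2=0$,
\begin{equation}\label{modB}
|\sigma(x+z)-\sigma(x)|\le8S_{k_1}|z|+a_{K_n}.
\end{equation}
Where $\chi_1=0$,
\begin{equation}\label{res}
\Big|\frac{\sigma+w}s-(1+c_n)-\frac{w-c_n}s-\chi_2W(\Psi)\Big|\le\frac{a_{K_n}}2,\qquad W(u):=\sum_{k=8\kappa}^{k_2}a_k\cos(2\pi b^ku).
\end{equation}
The function $W$ is $p$-periodic, $|W|\le2a_{8\kappa}$, $|W'|\le8S_{k_2}$, and
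\begin{equation}\label{modW}
|W(u+z)-W(u)|\le9a_l\qquad\text{if }\dist(z,p\Z)\le b^{-l}.
\end{equation}

\step{3/7} We collect a priori bounds. They hold for perturbed pairs, and also for two solutions with the same noise and initial point, for which we set $\varepsilon=0$ in the formula for $\zeta$. The expected local times of $D$ are at most $\E|D_T|\le C$. So for every interval $I$,
\begin{equation}\label{occD}
\mu\big(|\zeta-\xi|^2;D\in I\big)\le C|I| .
\end{equation}
Let $\Theta:=\Delta\Psi$. Then $\dd\Theta=q\cdot\dd\mathbf Z+\mathfrak b\dd t$, where
\[
q=\frac\zeta{s(Y)}-\frac\xi{s(X)}=\frac{\zeta-\xi}{s(Y)}+O(S|D|),\qquad\mathfrak b=\tfrac12\Delta\big(\Psi''|\sigma+w|^2\big).
\]
If $|D|\le20H$, then $|\Delta\sigma|\le9a_{7\kappa}\le9\eta^{3.4}$, and so
\begin{equation}\label{drift}
|\mathfrak b|\le CS\big(\eta^{3.4}+\eta^{-5}H\big)\le C .
\end{equation}
Because $S^2H\le1/N$, \eqref{occD} implies $\mu(|q|^2;|D|\le h)\le Ch$ for $h\le20H$. For an interval $I\subset[-10H,10H]$, let $f$ satisfy $f''=\one_I-\frac{|I|}{20H}\one_{[-10H,10H]}$, with $f'=0$ off $[-10H,10H]$. Then $|f'|\le|I|$, and It\^o's formula for $f(\Theta)$ gives
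\begin{equation}\label{occT}
\mu\big(|q|^2;\Theta\in I\big)\le C|I| .
\end{equation}

\step{4/7} Assume $\sum e_n/\vartheta_n=\infty$, which forces $c'=0$. We prove pathwise uniqueness. Let $X,Y$ have the same noise and initial point, and let $M:=\E|D_T|$. Here $q$ may be identified with the scalar $\Delta((\sigma+c)/s)$.

Fix a large $n$ and $h\in[N^5p,N^6p]$, and let $\mathcal A_h:=\{h<|D|<2h\}$. Take $\psi\in C_c^\infty(1,2)$ with $\psi\ge0$ and $\int\psi=1$. The even function $f$ with $f(0)=0$ and $f''(z)=h^{-1}\psi(|z|/h)$ satisfies $f(z)\ge|z|-2h$. Hence
\[
M\le2h+h^{-1}\mu\big(\psi(|D|/h)(\Delta\sigma)^2\big).
\]
On $\mathcal A_h\cap\{\chi(X)<1\}$, \eqref{modB} and \eqref{sizes} give $(\Delta\sigma)^2\le CS_{k_1}^2h^2\le Ch/N$. On all of $\mathcal A_h$, we have $(\Delta\sigma)^2\le Cq^2+Ch/N$. With $V:=\chi(X)\psi(|D|/h)$, it follows that
\begin{equation}\label{M1}
M\le C/N+Ch^{-1}\mu(Vq^2).
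\end{equation}

Put $\gamma:=\vartheta Sh$ and $u:=\gamma/S_{k_2}$, so that $u\le CS^2Hp\le p/2$. Let $g$ be continuous and $p$-periodic with mean one, such that $0\le g\le p/u$ and $g$ vanishes where $\dist(\cdot,p\Z)>u$. Let $F$ be $p$-periodic with $F''=g-1$, $|F'|\le p$ and $|F|\le p^2$. The diffusion and drift coefficients of $V$ are bounded by $C\Upsilon$ and $C\Upsilon^2$, where
\[
\Upsilon:=\Big(\frac Nr+\frac{|\Delta\sigma|}h\Big)\one_{\mathcal A_h}.
\]
By \eqref{occD}, $\mu(\Upsilon^2)\le CN^3/p$. It\^o's formula for $VF(\Theta)$, \eqref{drift} and the Cauchy--Schwarz inequality give
\begin{equation}\label{M2}
\big|\mu\big(V(g(\Theta)-1)q^2\big)\big|\le C\Big(p+p\sqrt{hN^3/p}+N^3p\Big)\le\frac{Ch}N .
\end{equation}
Where $Vg(\Theta)\ne0$, we have $\chi_1(X)=\chi_1(Y)=0$ and $\dist(\Theta,p\Z)\le u$. There \eqref{res} gives
\[
|q|\le C\big(\vartheta Sh+S_{k_2}u+\eta^{-4.1}ha_{8\kappa}+a_{K_n}\big)\le C\gamma,
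\]
because $\eta^{-4.1}a_{8\kappa}\le\eta^{-0.2}\le eS$. Inserting this and \eqref{M2} into \eqref{M1}, we obtain
\[
M\le\frac CN+\frac{Cp\gamma^2}{hu}\,\mu(\mathcal A_h)\le\frac CN+\frac{C\vartheta}{e^3}\,\mu(\mathcal A_h).
\]
Suppose $M>0$. Then $\mu(\mathcal A_h)\ge Me^3/(C\vartheta)$ for all large $n$. There are at least $e^{-2}$ values $h=2^jp$ in $[N^5p,N^6p]$. The corresponding sets $\mathcal A_h$ are disjoint, also across different stages. Summing gives $T\ge C^{-1}M\sum_{n\ge n_0}e_n/\vartheta_n=\infty$, which is absurd. So $M=0$, and pathwise uniqueness holds.

\step{5/7} From now on, assume $\sum e_n/\vartheta_n<\infty$, and suppose that a strong solution exists. Let $(X,Y)$ be a perturbed pair and let $n$ be large. We will bound the time spent in
\[
\mathcal Z_l:=\{b^{-l-1}<100|D|\le b^{-l}\},\qquad K_{n-1}<l\le K_n .
\]
This step treats all distances outside $[p/100,H]$.

Let $t_k\not\equiv0$ and $0<|z|\le b^{-k}/100$. Let $J$ be an interval of length $4b^{-k}$ on which the cutoff in $t_k$, if there is one, equals one. The middle half of $J$ contains points $x_-<x_+\le x_-+0.51b^{-k}$ at which the cosine in $t_k$ equals $-1$ and $1$. By \eqref{dom} and \eqref{mod}, $\sigma(x_++y)-\sigma(x_-+y)\ge a_k$ for $|y|\le|z|$. Therefore
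\[
\int_{x_-}^{x_+}|\sigma(x+z)-\sigma(x)|\dd x\ge\Big|\int_0^z\big(\sigma(x_++y)-\sigma(x_-+y)\big)\dd y\Big|\ge S_k|z|\,b^{-k}.
\]
Suppose also that, for $x,y\in J$,
\begin{equation}\label{reg}
|\sigma(x)-\sigma(y)|\le\begin{cases}CS_k|z|,&|x-y|\le|z|,\\ S_k|z|/4,&|x-y|\le|z|/C.\end{cases}
\end{equation}
Then $|\sigma(x+z)-\sigma(x)|\ge S_k|z|/2$ on a subset of $[x_-,x_+]$ of measure at least $b^{-k}/(2C)$. If $X$ lies in this subset and $|D-z|\le|z|/C$, then $|\zeta-\xi|\ge S_k|z|/8$ by \eqref{lower}. Let $E$ be the union of these subsets over the intervals $J$ considered. We apply Lemma \ref{lem:transfer} to $D$, using \eqref{occD} and intervals $I$ of length $|z|/C$ centered at $z$. There are four cases.

\begin{enumerate}
\item[(i)] For $K_{n-1}<l\le5\kappa$, take $k=l$, $E_0=\R$, $\ell=4b^{-k}$ and $\nu\asymp1$. Condition \eqref{reg} follows from \eqref{mod} and the geometric decay of $(a_j)$. We get $\mu(\mathcal Z_l)\le C(R_l+b^{-l})\le CR_l$.

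\item[(ii)] For $5\kappa<l\le k_1$, take $k=l$ and $J\subset\{d\le1\}$, with $E_0=\R$, $\ell=2r$ and $\nu\asymp1/N$. In the same way, $\mu(\mathcal Z_l)\le C(NR_l+pb^l)\le CNR_l$. These bounds sum to at most $C/N$.

\item[(iii)] For $H\le h\le b^{-k_1}/200$, take $k=k_1$ and the other choices as in (ii). Now \eqref{reg} follows from \eqref{modB} and $a_{K_n}\le S_{k_1}p$. We get $\mu(h\le|D|\le2h)\le CN^8p/h$. The sum over $h=2^jH$ is at most $C/N$.

\item[(iv)] For $8\kappa\le l\le K_n$, take $k=\min\{l,k_2\}$, so that $S_k=S_l$. Let $E_0=A:=\{d\ge7\}$, $\ell=4b^{-k}$ and $\nu\asymp1$. As in (i), $\mu(\mathcal Z_l,X\in A)\le C(R_l+b^{l-2k})\le CR_l$.
\end{enumerate}

Finally, $\mu(X\notin A)\le C/N$, by It\^o's formula for an $r$-periodic function with second derivative $\one_{A^c}-14/N$. Altogether,
\begin{equation}\label{easy}
\sum_{K_{n-1}<l\le K_n}\mu(\mathcal Z_l)\le\mu\big(p/100\le|D|\le H\big)+\frac CN+C\sum_{K_{n-1}<l\le K_n}R_l .
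\end{equation}

\step{6/7} We treat the resonant distances by proving
\begin{equation}\label{hard}
\mu\big(p/100\le|D|\le H\big)\le\frac CN+\frac{Ce}\vartheta .
\end{equation}
The set $A':=\{x\in A:\sin(2\pi b^{5\kappa}x)\le-\frac12\}$ fills at least a tenth of every interval of length $r$. Apply Lemma \ref{lem:transfer} to $D$ with $E=A'$, $E_0=\R$ and $\ell=r$, on the intervals $\pm[h,2h]$ with $h=2^jp/100\le H$. Since $r^2/p=1/N$, this gives
\[
\mu\big(p/100\le|D|\le H\big)\le C\mu\big(p/300\le|\Theta|\le4H,\ X\in A'\big)+C/N .
\]
Within distance $10H$ of $A'$, we have $\chi_1=0$, $\chi_2=1$ and, by \eqref{dom}, $\bar\sigma'\ge S$. Suppose $\dist(X,A')\le6p$ and $|\Theta|\le5H$. Then \eqref{lower} and \eqref{res} give
\begin{equation}\label{qlow}
2|q|\ge\big|W(\Psi(X)+\Theta)-W(\Psi(X))+(w-c_n)\Delta(1/s)\big|-a_{K_n}.
\end{equation}
The sign of $\Delta(1/s)$ is opposite to that of $\Theta$. Since $e_n/\vartheta_n\to0$, we have $|w-c_n|/(1+c_n)\ge\vartheta/2$, and therefore
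\begin{equation}\label{shake}
|(w-c_n)\Delta(1/s)|\ge\vartheta S|\Theta|/4 .
\end{equation}

We bound the time spent in each cell $\{|\Theta-jp|\le p/2,\ X\in A'\}$ with $|j|\le4N^9$. For $j\ne0$, let $l_j$ be the least index with $a_{l_j}\le\vartheta S|j|p/200$. The bounds $a_{k_2}\ge N^{19}Sp$ and $a_{K_n}\le e^2Sp$ show that $k_2<l_j\le K_n$. If $|\Theta-jp|\le b^{-l_j}/2$ and $X\in A'$, then \eqref{modW}, \eqref{qlow} and \eqref{shake} give $|q|\ge a_{l_j}$. By \eqref{occT}, this central part of the cell contributes at most $CR_{l_j}$.

The rest of the cell consists of the zones
\[
b^{-l-1}/2<|\Theta-jp|\le b^{-l}/2,\qquad8\kappa\le l<l_j .
\]
For $j=0$ only the zone $l=8\kappa$ is needed, because $|\Theta|\ge p/300$. In all these zones $a_{K_n}\le200e\,a_l$, so the last term of \eqref{qlow} is negligible for large $n$.

Let $z$ be a value of $\Theta$ in such a zone, and let $f(u):=W(u+z)-W(u)$. This function has mean zero and is bounded by $9a_l$. For $k=\min\{l,k_2\}$, its component of frequency $b^k$ has amplitude
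\[
2a_k|\sin\pi b^kz|\ge4S_l|z-jp|\ge2a_l/b .
\]
So the positive and negative parts of $f$ both have mean at least $a_l/(2b)$. Hence each of the sets $\{\pm f\ge a_l/(4b)\}$ fills a fixed fraction of a period. Choose the sign $\pm$ to be that of $(c_n-c)z$, or arbitrarily if $c=c_n$, and let
\[
E:=\big\{x:\dist(x,A')\le6p,\ \pm f(\Psi(x))\ge a_l/(4b)\big\}.
\]
Suppose $X\in E$ and $|\Theta-z|\le b^{-l}/C$, with $C$ large. By \eqref{modW}, the increment of $W$ in \eqref{qlow} has the chosen sign and size at least $a_l/(8b)$. The real part of the other term cannot have the opposite sign. Thus $|q|\ge a_l/C$. By \eqref{drift} and \eqref{occT}, Lemma \ref{lem:transfer} applies to $\Theta$ with $E_0=A'$, $\ell=2p$ and $\nu\asymp1$. It shows that the zone contributes at most $C(R_l+p^2b^l)\le CR_l$, where we used $pS_l\le1$.

We have $\sum_{l=8\kappa}^{k_2}R_l\le N^{-20}$, and $R_l$ grows geometrically for $k_2\le l\le K_n$. So the cell $j=0$ contributes at most $CN^{-20}$. A cell with $j\ne0$ contributes at most
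\[
CN^{-20}+CR_{l_j}=CN^{-20}+\frac C{S_{k_2}a_{l_j}}\le CN^{-20}+\frac{Ce^3}{\vartheta|j|}.
\]
Summing over $|j|\le4N^9$ and using $\log N\le Ce^{-2}$ proves \eqref{hard}.

\step{7/7} By \eqref{lower} and \eqref{occD}, $\mu(D=0)=0$. Adding \eqref{easy} and \eqref{hard} over all stages after a large $n$, we get
\[
\mu\big(100|D|\le b^{-K_n-1}\big)\le C\sum_{m>n}\Big(\frac1{N_m}+\frac{e_m}{\vartheta_m}\Big)+C\sum_{l>K_n}R_l ,
\]
uniformly in $\varepsilon$. Fix $n$ for which the right-hand side is less than $T/2$. By \eqref{stable}, the left-hand side tends to $T$ as $\varepsilon\to0$. This contradiction shows that there is no strong solution.
\end{proof}

\appendix

\section{The sets of constants that give pathwise uniqueness}\label{app}

We prove Corollary \ref{cor:Gdelta}. The series \eqref{series} converges when $c'\ne0$. For the first assertion, it therefore suffices to find $(c_n,e_n)$ such that, for $w=c\ge0$, the series diverges exactly when $c\in\mathcal S$.

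Write $\mathcal S=[0,\infty)\cap\bigcap_{m\ge1}U_m$ with $U_m\subset\R$ open and decreasing. Write $U_m\cap[0,\infty)$ as a union of compact intervals $I_{m,i}$, $i\ge1$, of length at most one, forming a family that is locally finite in $U_m$. Put
\[
\alpha_{m,i}:=2^{-m-i}\min\{1,\dist(I_{m,i},\R\setminus U_m)\}.
\]
Divide $I_{m,i}$ into $M=M_{m,i}$ equal parts, and give each midpoint the weight $\alpha_{m,i}/M$. For $c\in I_{m,i}$, the $j$th nearest midpoint is within distance $j/M$ of $c$. So this group of points contributes at least $\alpha_{m,i}\sum_{j=1}^M(j+1)^{-1}$ to \eqref{series}. Choose $M$ so that this is at least one. Let $(c_n,e_n)$ list all these points and weights, together with the pairs $(k,4^{-k})$, $k\ge1$, which make the list infinite. Then $e_n\le\frac14$ and $\sum e_n<\infty$.

If $c\in\mathcal S$, then for every $m$ some group contributes at least one, so the series diverges. Now let $c\notin\mathcal S$. Whenever $c\notin U_m$, the group $(m,i)$ contributes at most $2^{-m-i}$. For each of the finitely many other $m$, all but finitely many $I_{m,i}$ avoid a fixed neighborhood of $c$, so these groups also contribute a finite total. The added pairs contribute a finite total as well. Hence the series converges.

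For the converse, let $\sigma$ be bounded and continuous. Let $F_k$ be the set of $c\in[0,k]$ for which there are two solutions with the same noise and the same initial point in $[-k,k]$ such that
\[
\E\min\Big\{1,\sup_{t\le k}|D_t|\Big\}\ge1/k .
\]
The laws of the corresponding triples $(X,Y,B)$ are tight. Since $\sigma$ is continuous, their limit points solve the martingale problem for the limiting value of $c$. So each $F_k$ is closed. Pathwise uniqueness fails exactly on $\bigcup_kF_k$, whose complement is a $G_\delta$ set.\qed

\end{document}
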